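\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Bcal}{\mathscr{B}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Vcal}{\mathscr{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On Pasten's approximation inequality with truncated counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pasten's inequality between the proximity to an algebraic point and a truncated counting function, in every dimension and at every place of $\Q$. The original proof rests on the theorems of Matveev and Yu on linear forms in logarithms. We replace both by one elementary argument, which needs no zero estimate on group varieties and no Kummer condition. The passage to higher dimension is made without resolving a rational map.
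\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximation and truncated counting functions}
Vojta's conjecture with truncated counting functions \cite{VojtaABC} extends the $abc$ conjecture to varieties of any dimension. Pasten \cite{Pasten} proved an unconditional inequality in this direction, stated below as Theorem \ref{ThmMain}. He reduces it to the projective line, where he applies a theorem of Evertse and Gy\H{o}ry \cite[Theorem 4.2.1]{EG}. Nearly all of the difficulty lies in that theorem, which depends on the work of Matveev \cite{Matveev2} at the archimedean place and of Yu \cite{Yu3} at the others.

Here we prove Pasten's theorem from the beginning. No result on linear forms in logarithms is quoted. Besides basic properties of heights, we use only Siegel's lemma, Liouville's inequality and Chebyshev's bound for $\mathrm{lcm}(1,\dots,S)$.

\subsection{Approximation of algebraic numbers}
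Put $\log^*t=\log\max\{e,t\}$, $\log^*_2t=\log^*\log^*t$ and
$$
\phi(t)=\frac{t\log_2^*t}{\log^*t}.
$$
The function $\phi$ is increasing and Lipschitz on $\R$. Let $h$ be the absolute logarithmic height and $M_\Q$ the set of places of $\Q$. For each $v\in M_\Q$ we regard $\overline{\Q}$ as a subfield of $\overline{\Q_v}$, with its usual absolute value $|\cdot|_v$. Most of our work goes into the following estimate.

\begin{theorem}\label{ThmLine}
Let $v\in M_\Q$ and $\alpha\in\overline{\Q}^\times$. There is an effective constant $C=C(\alpha,v)\ge e$ with the following property. Let $x=\pm p_1^{b_1}\cdots p_n^{b_n}\neq\alpha$, with distinct primes $p_i$ and non-zero integers $b_i$, and put $\Omega=\prod_i\log^*p_i$. Then
$$
-\log|\alpha-x|_v\le C^{n+1}\,\Omega\,(\log^*\Omega)^2\log^*h(x).
$$
\end{theorem}

The bound of Evertse and Gy\H{o}ry does not have the factor $(\log^*\Omega)^2$. This factor is harmless, and we recover Theorem 1.1 of \cite{Pasten}:

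\begin{corollary}\label{CoroLine}
In the same notation, let $N=\log(p_1\cdots p_n)$ and $\epsilon>0$. Then
$$
-\log|\alpha-x|_v<(\log^*h(x))\exp\big((1+\epsilon)\phi(N)+\kappa\big),
$$
where $\kappa$ depends only on $\alpha$, $v$ and $\epsilon$, and is effective.
\end{corollary}

\subsection{Approximation in higher dimensions}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\Q$, and let $D$ be an effective divisor on $X$. We denote by $\lambda_{X,v}(D,-)$, for $v\in M_\Q$, a family of Weil functions for $D$. For rational points $x\notin\supp(D)$, the height and the truncated counting function are
$$
h_X(\Ocal(D),x)=\sum_{v}\lambda_{X,v}(D,x)+O(1),\qquad
N_X^{(1)}(D,x)=\sum_p\min\{\lambda_{X,p}(D,x),\log p\}.
$$
The proximity to $P\in X(\overline{\Q})$ is $\lambda_{X,v}(P,x)=\max\{0,-\log d_{X,v}(P,x)\}$, where $d_{X,v}$ is the $v$-adic distance in a projective embedding. The main theorem of \cite{Pasten}, Theorem 1.6 there, reads as follows.

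\begin{theorem}[Pasten]\label{ThmMain}
Let $D=D_1+\dots+D_m$ be a sum of distinct prime divisors on $X$, defined over $\Q$, whose linear equivalence classes are linearly dependent. Let $P\in X(\overline{\Q})$ lie outside $\supp(D)$. Then there is a proper Zariski closed set $Z\subseteq X$ such that, for all $\epsilon>0$, $v\in M_\Q$ and $x\in (X-Z)(\Q)$,
$$
\lambda_{X,v}(P,x)<\big(\log^*h_X(\Ocal(D),x)\big)\exp\Big((1+\epsilon)\,\phi\big(N^{(1)}_X(D,x)\big)+O(1)\Big),
$$
with an implied constant independent of $x$.
\end{theorem}

\subsection{Comparison with earlier work}
For $X=\Pro^1$, $D=[0]+[\infty]$ and $x$ composed of a fixed set of primes, Theorem \ref{ThmMain} says that $-\log|\alpha-x|_v\ll\log^*h(x)$. Every proof must therefore contain the Baker--Feldman inequality \cite{Baker,Feldman} for such $x$, and its $p$-adic analogue. The dependence on $n$ matters too. Classical proofs, such as Waldschmidt's \cite{Waldschmidt}, have a factor $n^{O(n)}$, and this gives $O(N)$ in place of $(1+\epsilon)\phi(N)$.

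That factor was removed by Matveev \cite{Matveev1,Matveev2} and Yu \cite{Yu2,Yu3}. Their proofs take well over a hundred pages, and use zero estimates on group varieties and geometry of numbers. The closest earlier work to ours is Nesterenko's account \cite{Nesterenko} of Matveev's theorem for rational numbers. It also relies on a zero estimate, and it covers neither finite places nor irrational $\alpha$.

The simplification we claim concerns the whole proof, with these inputs counted. Theorem \ref{ThmLine} is not a new bound, and we make no attempt to match the explicit constants of Matveev and Yu. A reader who accepts their theorems needs only Paragraph \ref{SecRad} and Section \ref{SecMain}, where the prime number theorem and resolution of singularities, both used in \cite{Pasten}, are avoided.

We also mention the recent subexponential $abc$ bounds of Zhang and Pasten; see \cite{PastenABC}. For $x=b/c$ and $\alpha=1$ they involve the primes dividing $c-b$, which do not enter Corollary \ref{CoroLine}. Vojta's conjecture itself does not directly give Theorem \ref{ThmMain}, since its error term is $\epsilon h$ rather than a multiple of $\log h$.

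\subsection{About the proofs}
We construct an exponential polynomial with many zeros, and extrapolate to obtain zeros at fractional points. Taking a trace then discards some of its terms. We repeat this until one term can be isolated, and that term has too many zeros.

The main devices are borrowed. Extrapolation is due to Baker \cite{Baker}. Kummer descent goes back to Baker and Stark \cite{BakerStark}; we iterate it with a small prime $q$ as in \cite{Waldschmidt}, and take $q\in\{2,3\}$ as Yu does. Binomial polynomials were introduced by Feldman \cite{Feldman}, and their powers by Baker and Matveev. The idea that eliminates $n^n$ is Matveev's \cite{Matveev1}, carried to finite places by Yu \cite{Yu2}: the box principle makes all the frequencies small, so that one can extrapolate on a disc of radius exponential in $n$.

Our contribution is an arrangement of these ideas in which the heavy parts are not needed.
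\begin{itemize}
\item The descent keeps the terms whose $q^j$-th root lies in $\Q(\alpha)$, whichever they are, and it stops by Northcott's theorem. No Kummer condition or change of generators is required.
\item A fixed proportion of the order of vanishing survives the descent. One explicit polynomial then does the job of the zero estimate, even when $\alpha,p_1,\dots,p_n$ are multiplicatively dependent.
\item We may assume $\alpha\in\Q_v$, and a single interpolation lemma in $\Q_v$ serves at all places.
\end{itemize}

\section{Preliminaries}

\subsection{Algebraic numbers}\label{SecAlg}
A finite family of algebraic numbers has \emph{size} at most $\sigma$ if it has a common denominator in $\Z\cap[1,e^\sigma]$ and all complex conjugates of its members have modulus at most $e^\sigma$. Let $K$ be a number field of degree $d$. We use the following elementary facts; see \cite[Chapters 1 and 2]{BG} for the first three.
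\begin{itemize}
\item (Liouville) A non-zero algebraic $\beta\in\Q_v$ of degree at most $\delta$ and size at most $\sigma$ satisfies $|\beta|_v\ge e^{-2\delta\sigma}$. This follows by clearing the denominator and taking the norm.
\item (Siegel) A system of $r$ homogeneous linear equations in at least $2dr$ unknowns, whose coefficients lie in $K$ and have size at most $\sigma$, has a non-zero solution in rational integers bounded by $O_K(re^{2\sigma})$. This is Siegel's lemma over $\Z$, applied after expanding in an integral basis.
\item (Northcott, Kronecker) There is an effective $\eta_K\in(0,1]$ such that every $\beta\in K^\times$ with $h(\beta)<\eta_K$ is a root of unity.
\item (Chebyshev) The integer $d_S=\mathrm{lcm}(1,\dots,S)$ is $e^{O(S)}$.
\end{itemize}

\subsection{Interpolation}
For $g=\sum g_ku^k\in\Q_v[[u]]$ put $\|g\|_{v,r}=\sum|g_k|_vr^k$ and $g^{[k]}=g^{(k)}/k!$. We omit $v$ when it is understood. This norm is submultiplicative, it bounds $|g(u)|_v$ for $|u|_v\le r$, and $\|g^{[k]}\|_r\le\|g\|_{r+1}$. Since $|1/k!|_v\le2^k$ at every place,
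\begin{equation}\label{EqExp}
\|e^g-1\|_r\le4\|g\|_r\qquad\text{if }\|g\|_r\le1/4.
\end{equation}

\begin{lemma}\label{LemmaSchwarz}
Let $q\ne v$ be a prime, $M>1$ a power of $q$, $t\ge1$ an integer, and $E\ge3$. If $\|g\|_E<\infty$ and $u\in\Z[1/q]\cap[-3,3]$, then
$$
|g(u)|_v\le e^{O(Mt)}\Big(E^{-Mt}\|g\|_E+\max_{0\le a<M,\ 0\le k<t}|g^{[k]}(a/M)|_v\Big),
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Call the maximum $\delta$. Suppose first that $g$ is a polynomial of degree less than $Mt$. Put
$$
\omega_a(u)=\prod_{0\le b<M,\ b\ne a}\frac{Mu-b}{a-b}=\pm\binom{Mu}{a}\binom{Mu-a-1}{M-1-a},
$$
and let $\theta_a$ be the Taylor polynomial of degree less than $t$ of $g\omega_a^{-t}$ at $a/M$. Then $g=\sum_a\omega_a^t\theta_a$, because both sides have degree less than $Mt$ and agree to order $t$ at each $a/M$.

If $v$ is finite then $|\omega_a(u)|_v\le1$. If $v=\infty$ then $|\omega_a(u)|\le(4M)^{M-1}/(a!(M-1-a)!)\le e^{8M}$. In both cases $|M/(a-b)|_v\le M$, so the first $t$ coefficients of
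$$
\omega_a(a/M+Y)^{-t}=\prod_{b\ne a}\Big(1+\frac{MY}{a-b}\Big)^{-t}
$$
are bounded by those of $(1-MY)^{-(M-1)t}$, hence by $2^{Mt}M^t\le4^{Mt}$. As $|u-a/M|_v\le4$, we obtain $|\theta_a(u)|_v\le t^24^{Mt+t}\delta$, and so $|g(u)|_v\le e^{O(Mt)}\delta$.

In general, let $\tilde g$ be the sum of the terms of $g$ of degree at least $Mt$. The numbers $|\tilde g(u)|_v$ and $|\tilde g^{[k]}(a/M)|_v$ are at most $\|\tilde g\|_3\le(3/E)^{Mt}\|g\|_E$. Apply the first case to $g-\tilde g$.
\end{proof}

\subsection{Binomial polynomials}

\begin{lemma}\label{LemmaBinom}
Let $\Delta(z)$ be a product of at most $H$ polynomials $\binom zr$ with $r\le S$. For all $k\ge0$, $y\ge1$ and primes $p$:
\begin{itemize}
\item[(i)] $\|\Delta^{[k]}\|_{\infty,yS}$ and $\|\Delta^{[k]}\|_{p,y}$ are at most $(6y)^{HS}$;
\item[(ii)] $d_S^k\Delta^{[k]}(w)\in\Z_p$ for every $w\in\Z_p$.
\end{itemize}
\end{lemma}

\begin{proof}
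For (i), note that $\|\binom zr\|_{\infty,yS+1}\le(2yS)^r/r!\le(2ey)^S$ and $\|\binom zr\|_{p,y+1}\le2^r(y+2)^r\le(6y)^S$.

For $1\le j\le S$, the polynomial $\binom{d_SY}{j}=\frac{d_SY}{j}\prod_{0<i<j}\big(\frac{d_SY}{i}-1\big)$ lies in $\Z[Y]$. Hence $\binom{w+d_SY}{r}=\sum_j\binom{w}{r-j}\binom{d_SY}{j}$ lies in $\Z_p[Y]$, and so does $\Delta(w+d_SY)$. This is (ii).
\end{proof}

\section{The case of the projective line}

We prove Theorem \ref{ThmLine} in Paragraphs \ref{SecSetup}--\ref{SecDescent}. Implied constants there are effective and depend only on $\alpha$ and $v$.

\subsection{Reductions and parameters}\label{SecSetup}
We may assume that $\alpha\in\Q_v$ and $|x/\alpha-1|_v<1/2$, as otherwise $|\alpha-x|_v$ is bounded below. Divide $x$ and $\alpha$ by the sign of $\alpha$ if $v=\infty$, and by $p^{\mathrm{ord}_p\alpha}$ if $v=p$. This does not increase $n$, $\Omega$ or $h(x)$. Now $\alpha$, $x$ and the $p_i$ all lie in $\R_{>0}$, respectively in $\Z_p^\times$. Let $\Log$ be the real, respectively $p$-adic, logarithm on this group. It is a homomorphism to $\Q_v$, and
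$$
\Lambda=\Log(x/\alpha)=\sum_ib_i\Log p_i-\Log\alpha\qquad\text{satisfies}\qquad0<|\Lambda|_v\ll|\alpha-x|_v.
$$
We may also assume $n\ge1$. Put $K=\Q(\alpha)\subseteq\Q_v$, $d=[K:\Q]$ and $B=\max|b_i|\le2h(x)$. Let $q=2$ if $v\ne2$, and $q=3$ if $v=2$. Thus $q\ne v$, and the $q$-th roots of unity in $\Q_v$ are rational.

Let $c$ be a constant, sufficiently large in terms of $\alpha$ and $v$. \emph{Implied constants do not depend on $c$.} Put
$$
E=e^{c(n+2)},\qquad H=\lceil E^2\Omega\rceil,\qquad L=\lceil H\log H\rceil.
$$
Let $S$ be the least power of $q$ with $S\ge\log(LB)$, and $J$ the least integer with $q^J>(1+h(\alpha))L/\eta_K$. We will freely use the relations
$$
cq^{n+3}\le E,\qquad E^2\le H\le L<q^J\ll L,\qquad H\log L\ll L,\qquad n+2\le\log L.
$$
Since $\log L\ll E\log^*\Omega$, we have $ELS\ll E^5\Omega(\log^*\Omega)^2\log^*B$. So Theorem \ref{ThmLine} will follow once we derive a contradiction from the assumption
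\begin{equation}\label{EqSmall}
|\Lambda|_v<e^{-ELS}.
\end{equation}

\subsection{The auxiliary function}
Let $\Bcal$ be the set of $\nu=(\nu_0,\dots,\nu_n)\in\Z^{n+1}$ with $|\nu_0|\le L$ and $|\nu_i|\le L/(n\log p_i)$ for $i\ge1$. It has $e^{O(L)}$ elements. For $\nu\in\Z^{n+1}$ put
$$
\gamma_\nu=\alpha^{\nu_0}p_1^{\nu_1}\cdots p_n^{\nu_n},\qquad\ell_\nu=\Log\gamma_\nu,\qquad\mu(\nu)=(\nu_i+b_i\nu_0)_{1\le i\le n}.
$$
The linear form $W=\sum_{i=1}^nY_i\Log p_i$ satisfies
\begin{equation}\label{EqW}
W(\mu(\nu))=\ell_\nu+\nu_0\Lambda.
\end{equation}
To $Q\in\Q_v[Y_0,\dots,Y_n]$ we attach the differential operators $Q_\nu=Q(d/dz,\mu(\nu))$. Call $Q$ \emph{basic} if it has degree at most $5L$ and is of the form $Y_0^{\tau_0}\cdots Y_n^{\tau_n}/\tau_0!$. For $0\le k<HS$, write $k=aS+r$ with $0\le r<S$ and put $\Delta_k(z)=\binom zS^a\binom zr$. This polynomial has degree $k$.

\begin{lemma}\label{LemmaSize}
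Let $R$ be an integer with $S\le R\le q^{n+1}S$. The numbers
$$
(Q_\nu\Delta_k)(w)\,\gamma_\nu^w\qquad\big(Q\text{ basic},\ \nu\in\Bcal,\ k<HS,\ w\in q^{-J}\Z\cap[0,q^2R]\big),
$$
with any determination of the powers, form a family of size $O(LR)$.
\end{lemma}

\begin{proof}
The polynomial $Q_\nu\Delta_k$ is $\Delta_k^{[\tau_0]}$ times an integer of modulus at most $(3LB)^{5L}=e^{O(LS)}$. By Lemma \ref{LemmaBinom} and $w\le LS$, the rational number $\Delta_k^{[\tau_0]}(w)$ has modulus at most $(6L)^{HS}$ and $q$-adic absolute value at most $(6q^J)^{HS}$, while $d_S^{5L}$ clears its denominator at the other primes. All three quantities are $e^{O(LS)}$. Finally, the $\gamma_\nu$ form a family of size $O(L)$ by the definition of $\Bcal$. If $a$ is a common denominator for them, then $a^{q^2R}$ is one for the $\gamma_\nu^w$, which therefore have size $O(LR)$.
\end{proof}

For $j\ge0$ and $R$ a power of $q$, we will interpolate on the arithmetic progression
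$$
\Sigma_j(R)=\{(1+qa)/q^j:\ a=0,1,\dots,q^jR-1\}\subseteq[0,qR].
$$

\begin{lemma}\label{LemmaAux}
There are a set $A\subseteq\Bcal$ containing $0$ and polynomials $G_\nu$ for $\nu\in A$, with $G_0\ne0$, such that:
\begin{itemize}
\item[(i)] each $G_\nu$ is a combination of the $\Delta_k$ with integer coefficients bounded by $e^{O(LS)}$;
\item[(ii)] for $\nu\in A$, we have $|\ell_\nu|\le L/E$ if $v=\infty$, and $|\ell_\nu|_v=|\gamma_\nu-1|_v\le1/(16E)$ if $v$ is finite;
\item[(iii)] $\sum_{\nu\in A}(Q_\nu G_\nu)(s)\gamma_\nu^s=0$ whenever $s\in\Sigma_0(S)$ and $\deg Q\le5L$.
\end{itemize}
\end{lemma}

\begin{proof}
At least $L^{n+1}/(n^n\Omega)$ vectors in $\Bcal$ have non-negative coordinates. We sort them into $O(E)$ classes. If $v=\infty$, then $\ell_\nu=O(L)$, and we sort the $\ell_\nu$ into intervals of length $L/E$. If $v=p$, we sort the $\gamma_\nu$ by their residues modulo the least power of $p$ exceeding $16E$. Let $A$ be a largest class.

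It suffices to impose (iii) for basic $Q$. The unknowns are the coefficients of the $G_\nu$ in the basis $\Delta_k$. The numbers of unknowns and of equations are, respectively,
$$
HS\cdot\#A\gg E\cdot\frac{SL^{n+1}}{n^n}\qquad\text{and}\qquad S\binom{5L+n+1}{n+1}\le\frac{S(6L)^{n+1}}{(n+1)!}\le(6e)^{n+1}\cdot\frac{SL^{n+1}}{n^n}.
$$
For large $c$ the first is at least $2d$ times the second, and the second is $e^{O(LS)}$. Siegel's lemma and Lemma \ref{LemmaSize} give a non-zero solution satisfying (i).

Choose $\nu^*$ with $G_{\nu^*}\ne0$, and relabel each $\nu$ as $\nu-\nu^*$. Then $0\in A\subseteq\Bcal$, $G_0\neq0$, and (ii) holds. Property (iii) is preserved: the $\gamma_\nu^s$ acquire a common factor, the $\mu(\nu)$ undergo a common translation, and the space of polynomials of degree at most $5L$ is translation invariant.
\end{proof}

\subsection{Extrapolation}
Let $\nu\in A$ and $w\in\Z[1/q]$. By Lemma \ref{LemmaAux}(ii), the series $e^{\ell_\nu w}$ converges in $\Q_v$ to a determination of $\gamma_\nu^w$. For $0\le j\le J$ define
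$$
A_j=\{\nu\in A:\ e^{\ell_\nu/q^j}\in K\},\qquad F_{j,Q}(z)=\sum_{\nu\in A_j}(Q_\nu G_\nu)(z)\,e^{\ell_\nu z},\qquad t_j=\Big\lceil\frac{L}{(n+2)q^j}\Big\rceil.
$$
Thus $A=A_0\supseteq A_1\supseteq\dots\supseteq A_J\ni0$. Consider the assertion
$$
\Vcal(j,R,T):\qquad F_{j,Q}\text{ vanishes on }\Sigma_j(R)\text{ for every }Q\text{ of degree at most }T.
$$
For $T\le5L$ it is enough, by linearity, to check it for basic $Q$. Lemma \ref{LemmaAux}(iii) says that $\Vcal(0,S,5L)$ holds.

\begin{lemma}\label{LemmaExtra}
Assume $\Vcal(j,R,T)$, where $j<J$, $R\in\{S,qS,\dots,q^{n+1}S\}$ and $T\le5L$. If $Q$ is basic of degree at most $T-t_j$ and $w\in\Z[1/q]\cap[0,q^2R]$, then
$$
|F_{j,Q}(w)|_v\le e^{-cLR+O(LR)}.
$$
\end{lemma}

\begin{proof}
Put $M=q^jR$ and substitute $z=q^{-j}+qRu$. The points of $\Sigma_j(R)$ become the points $u=a/M$ with $0\le a<M$, and $w$ becomes a point of $\Z[1/q]\cap[-3,3]$. Write $\|\cdot\|$ for the norm $\|\cdot\|_{v,E}$ of a series in $u$. Let $g=\sum_{\nu\in A_j}g_\nu$ be $F_{j,Q}$ viewed as such a series, where $g_\nu=(Q_\nu G_\nu)(z)e^{\ell_\nu z}$.

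If $v=\infty$, then $\|z\|\le4ER\le LS$, and $\|e^{\ell_\nu z}\|\le e^{4LR}$ by Lemma \ref{LemmaAux}(ii). If $v$ is finite, then $\|z\|\le4E\le L$, and $\|e^{\ell_\nu z}\|\le2$ by Lemma \ref{LemmaAux}(ii) and \eqref{EqExp}. Moreover, $Q_\nu G_\nu$ is a combination of the $\Delta_k^{[\tau_0]}$ with integer coefficients bounded by $e^{O(LS)}$. So in both cases Lemma \ref{LemmaBinom}(i), with $y=L$, gives
\begin{equation}\label{EqNorm}
\sum_{\nu\in A_j}\|g_\nu\|\le e^{O(LR)}.
\end{equation}

Let $s\in\Sigma_j(R)$ correspond to $u=a/M$, and put $\Phi=\sum_{\nu\in A_j}g_\nu\, e^{\nu_0\Lambda(z-s)}$. By \eqref{EqW} and $\Vcal(j,R,T)$,
$$
\frac{d^k\Phi}{dz^k}\Big|_{z=s}=F_{j,(Y_0+W)^kQ}(s)=0\qquad(0\le k<t_j).
$$
By \eqref{EqSmall} and $ES\ge cR$, we have $\|\nu_0\Lambda(z-s)\|\le6L^2Re^{-cLR}\le1/4$. Hence \eqref{EqExp} and \eqref{EqNorm} give
$$
|g^{[k]}(a/M)|_v=|(g-\Phi)^{[k]}(a/M)|_v\le\|g-\Phi\|\le e^{-cLR+O(LR)}\qquad(0\le k<t_j).
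$$
Finally, $LR/(n+2)\le Mt_j\le LR+q^JR$. Thus $E^{-Mt_j}\le e^{-cLR}$ and $Mt_j=O(LR)$, and Lemma \ref{LemmaSchwarz} gives the result.
\end{proof}

\subsection{Descent}\label{SecDescent}

\begin{lemma}\label{LemmaDescent}
Assume $\Vcal(j,R,T)$, with $j,R,T$ as in Lemma \ref{LemmaExtra}.
\begin{itemize}
\item[(i)] If $R\le q^nS$, then $\Vcal(j,qR,T-t_j)$ holds.
\item[(ii)] If $R=q^{n+1}S$, then $\Vcal(j+1,S,T-t_j)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be basic of degree at most $T-t_j$.

(i) For $w\in\Sigma_j(qR)$, the number $F_{j,Q}(w)$ lies in $K$ by the definition of $A_j$. It has size $O(LR)$ by Lemmas \ref{LemmaSize} and \ref{LemmaAux}(i). As $c$ is large, Lemma \ref{LemmaExtra} and Liouville's inequality force it to vanish.

(ii) Put $\beta_\nu=e^{\ell_\nu/q^{j+1}}$ and $K'=K(\beta_\nu:\nu\in A_j)\subseteq\Q_v$. The group generated by these $\beta_\nu$ is a homomorphic image of a subgroup of $\Z^{n+1}$. It is therefore generated by $n+1$ elements, whose $q$-th powers lie in $K$. Hence $[K':K]\le q^{n+1}$.

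Let $w=(1+qa)/q^{j+1}\in\Sigma_{j+1}(S)$. Then $e^{\ell_\nu w}=\beta_\nu(\beta_\nu^q)^a\in\beta_\nu K$ for $\nu\in A_j$, so $F_{j,Q}(w)\in K'$. Since $w\le qS$, this number has size $O(LS)$. Its degree is at most $dq^{n+1}=dR/S$, so if it were non-zero, Liouville's inequality would give $|F_{j,Q}(w)|_v\ge e^{-O(LR)}$. By Lemma \ref{LemmaExtra}, it vanishes.

If $\nu\in A_j-A_{j+1}$, then $Y^q-\beta_\nu^q$ has no root in $K$, because $\beta_\nu\notin K$ and the $q$-th roots of unity in $\Q_v$ are rational. As $q\le3$, this polynomial is irreducible over $K$, and so $\beta_\nu$ has trace zero. If $\nu\in A_{j+1}$, then $\beta_\nu\in K$. Consequently
\[
[K':K]\,F_{j+1,Q}(w)=\mathrm{Tr}_{K'/K}\,F_{j,Q}(w)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLine}]
Start from $\Vcal(0,S,5L)$. For $j=0,\dots,J-1$ in turn, apply part (i) of Lemma \ref{LemmaDescent} $n+1$ times and part (ii) once. The total loss in $T$ is
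$$
(n+2)\sum_{j<J}t_j\le2L+(n+2)J\le2L+O((\log L)^2)\le3L.
$$
Hence $\Vcal(J,S,2L)$ holds.

Let $\nu\in A_J$. The element $e^{\ell_\nu/q^J}$ of $K$ has height $h(\gamma_\nu)/q^J\le(1+h(\alpha))L/q^J<\eta_K$. So $\gamma_\nu$ is a root of unity and $\ell_\nu=0$, and \eqref{EqW} becomes $W(\mu(\nu))=\nu_0\Lambda$. If $\nu_0=0$, unique factorization gives $\nu=0$. Thus the polynomial
$$
Q=\prod_{0<|k|\le L}(W-k\Lambda),
$$
of degree $2L$, vanishes at $\mu(\nu)$ for every non-zero $\nu\in A_J$. It follows that $F_{J,Q}=Q(0)G_0$, and $Q(0)\ne0$ because $\Lambda\ne0$. By $\Vcal(J,S,2L)$, the polynomial $G_0$ has at least $q^JS>HS$ zeros. But $G_0$ is non-zero of degree less than $HS$. This contradiction refutes \eqref{EqSmall}.
\end{proof}

\subsection{Passage to the radical}\label{SecRad}

\begin{proof}[Proof of Corollary \ref{CoroLine}]
Since $\log\Omega\le N$, the factor $C(\log^*\Omega)^2$ in Theorem \ref{ThmLine} is $e^{O(\log^*N)}$. It remains to bound $\log(C^n\Omega)=\sum_i\log(C\log^*p_i)$, and we may assume that $N$ is large. Put $y=N/(\log N)^2$. The primes $p_i\le y$ contribute at most $y\log(C\log N)=O(N/\log N)$. As $\log(Ct)/t$ decreases for $t\ge1$, the others contribute at most
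$$
\frac{\log(C\log y)}{\log y}\sum_i\log p_i\le\frac{N}{\log N}\big(\log\log N+O(1)\big).
$$
The total is at most $\phi(N)+O(N/\log N)$, which suffices.
\end{proof}

\section{The main result in arbitrary dimension}\label{SecMain}

\subsection{Weil functions}
We recall the standard properties that we need; see \cite[Chapter 2]{BG} or \cite{VojtaCIME}. An $M_\Q$-constant is a family of real numbers $(c_w)_{w\in M_\Q}$, almost all zero. Up to errors bounded by $M_\Q$-constants, Weil functions are determined by the divisor, are additive in it, and are non-negative when it is effective. The functions $-\log|f|_w$ are Weil functions for $\dv(f)$.

Every divisor has Weil functions of the form $\max_k\min_l\log|f_{kl}|_w$, for finitely many $f_{kl}\in\Q(X)$. Hence, whichever Weil functions are chosen, $\lambda_{X,p}(D,-)$ takes values in $\Z\log p$ on rational points, for all but finitely many $p$.

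\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
As in \cite{Pasten}, the linear dependence provides a non-constant $f\in\Q(X)$ whose divisor is supported on $D$. It is a unit on $U=X-\supp(D)$, so $\alpha=f(P)\in\overline{\Q}^\times$. Let $Z$ be the union of $\supp(D)$ and the fibres of $f|_U$ over the conjugates of $\alpha$. This is a proper closed set, independent of $v$ and $\epsilon$. For $x\in(X-Z)(\Q)$ we have $f(x)\in\Q^\times-\{\alpha\}$.

Choose an integer $r\ge1$ such that both divisors $rD\pm\dv(f)$ are effective. Then, for some $M_\Q$-constant $(c_w)$,
\begin{equation}\label{EqLocal}
\big|\log|f(x)|_w\big|\le r\,\lambda_{X,w}(D,x)+c_w\qquad(w\in M_\Q).
\end{equation}
Summing over $w$ gives
\begin{equation}\label{EqHeight}
2h(f(x))\le r\,h_X(\Ocal(D),x)+O(1).
\end{equation}
Let $p$ be a prime outside a fixed finite set. If $|f(x)|_p\ne1$, then $\lambda_{X,p}(D,x)$ is positive by \eqref{EqLocal}, hence at least $\log p$. Since $D$ is effective, it follows that
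\begin{equation}\label{EqCount}
\sum_{p:\ |f(x)|_p\ne1}\log p\le N^{(1)}_X(D,x)+O(1).
\end{equation}
Finally, in affine coordinates around $P$, the function $f$ is a quotient of polynomials whose denominator does not vanish at $P$. So $|\alpha-f(x)|_v\ll d_{X,v}(P,x)$ on a $v$-adic neighbourhood of $P$. Outside this neighbourhood $\lambda_{X,v}(P,x)$ is bounded. Therefore
\begin{equation}\label{EqProx}
\lambda_{X,v}(P,x)\le\max\{0,-\log|\alpha-f(x)|_v\}+O(1).
\end{equation}
Apply Corollary \ref{CoroLine} to $f(x)$, and insert \eqref{EqHeight}, \eqref{EqCount} and \eqref{EqProx}. Since $\phi$ is increasing and Lipschitz, and $N^{(1)}_X(D,x)$ is bounded below, the constant $r$ and all the error terms are absorbed by the $O(1)$ in the exponential.
\end{proof}

\end{document}
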